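# Two-sided tropical relaxation and the Riemann–Roch inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a divisor $D$ on a tropical surface $\Delta$, let $h^0(D)$ be the least size of a set of points contained in no effective divisor equivalent to $D$. Cartwright conjectured that $h^0(D)+h^0(K-D)\ge\frac12D\cdot(D-K)+\chi(\Delta)$. We disprove this on a surface with six vertices. We then prove the inequality up to an additive constant, independent of $D$, on every surface with connected links and Cartier canonical divisor. The counterexample attains this constant. No correction is needed for several classes of surfaces, including tropical K3 surfaces, and no algebraic realization is assumed. The proof relaxes heights on a fine triangulation between two barriers. An Euler–Pick identity then charges at most one unit to each marked point.

**Contents**

1. The Riemann–Roch inequality
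2. Germs, gauges, and defects
3. Counting on a mesh
4. The limiting curve
5. Relaxation between two barriers
6. A sphere with two flaps

A. Fans and meshes · B. Monotone maps · List of symbols

## 1. The Riemann–Roch inequality

In this paper we settle Cartwright's Riemann–Roch conjecture for tropical surfaces. The conjecture is false as stated. On surfaces with connected links, it becomes true after subtracting a constant that depends only on the surface.

Let $\Delta$ be a tropical surface and $D$ a Cartier divisor on it. The definitions are recalled at the end of this section. A finite set $P$ of rational points *blocks* $D$ if no effective divisor linearly equivalent to $D$ contains $P$. The least size of a blocking set is denoted by $h^0(D)$. Thus $h^0(D)>m$ means that a curve in the class of $D$ passes through any $m$ rational points. Put
$$
K=\sum_e(\deg e-2)[e],\qquad \operatorname{RR}(D)=\tfrac12D\cdot(D-K)+\chi(\Delta),
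$$
where $\deg e$ counts the faces containing the edge $e$, and $\chi(\Delta)$ is the topological Euler characteristic. Assume that $K$ is Cartier. The conjecture of [Car21] is
$$
h^0(D)+h^0(K-D)\ge \operatorname{RR}(D).\tag{1.1}
$$

### The main theorems

Two constants enter the corrected inequality. Call a set of faces *puncturing* if, after its removal, the other faces can be deleted one at a time, each having an edge that lies in no other remaining face. Let $\operatorname{punc}(\Delta)$ be the least size of such a set. It is zero when $\Delta$ collapses to a graph, and one for a sphere.

The second constant, $\operatorname{def}(\Delta)$, is a sum of nonnegative integers attached to the vertices (Definition 2.2). It is always finite. A vertex contributes zero if it is modelled on a simple rank-three matroid, realizable or not, or on a focus–focus singularity.

**Theorem 1.1 (Riemann–Roch up to a constant).** *Let $\Delta$ be a tropical surface with connected links and Cartier canonical divisor. Every Cartier divisor $D$ satisfies*
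$$
h^0(D)+h^0(K-D)\ge \operatorname{RR}(D)-\operatorname{punc}(\Delta)-\operatorname{def}(\Delta).\tag{1.2}
$$
*If $\Delta$ is a topological surface, with or without boundary, the term $\operatorname{punc}(\Delta)$ may be omitted.*

*Proof.* Choose smallest blocking sets $P$ for $D$ and $Q$ for $K-D$; they exist by Corollary 4.2. In each face of a smallest puncturing set, add to $P$ an interior rational point outside $Q$. The enlarged set still blocks $D$, and Theorem 5.4 gives (1.2). A surface with nonempty boundary has $\operatorname{punc}(\Delta)=0$. Closed surfaces are treated in Theorem 5.5. ∎

In particular, (1.1) holds for surfaces of defect zero that collapse to a graph. It also holds for triangulated integral affine surfaces with focus–focus singularities, such as tropical K3 surfaces.

**Theorem 1.2 (Failure of the conjecture).** *There are a tropical surface $\Delta$ with six vertices, connected links, and principal canonical divisor, and a Cartier divisor $D$ on it, such that*
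$$
h^0(D)=h^0(K-D)=0,\qquad \operatorname{RR}(D)=1.
$$
*Here $\operatorname{punc}(\Delta)=1$ and $\operatorname{def}(\Delta)=0$, so equality holds in (1.2).*

Section 6 gives the construction. The example has edges of degree one. We do not decide whether the puncture term is needed when every vertex is matroidal.

Because the error is bounded, Theorem 1.1 produces curves from a purely numerical hypothesis.

**Corollary 1.3 (Divisors of positive square).** *Under the hypotheses of Theorem 1.1, suppose that $D^2>0$. After possibly replacing $D$ by $-D$, there is a constant $C$ such that $h^0(mD)\ge\operatorname{RR}(mD)-C$ for all $m\ge0$.*

*Proof.* The number $h^0$ is finite, and adding an effective divisor does not decrease it. Suppose that $h^0(mD)=h^0(-mD)=0$ for a large $m$. By (1.2), both $h^0(K-mD)$ and $h^0(K+mD)$ exceed $h^0(2K)$. This is impossible, since these two classes are then effective and have sum $2K$.

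We may therefore assume that $h^0(m_0D)>0$ for some $m_0\ge1$. Then $h^0(K-mD)\le\max_{0\le r<m_0}h^0(K-rD)$ for every $m\ge0$, and (1.2) gives the claim. ∎

### Why the inequality holds

The model is a generic smooth potential for $D$ on a torus. There $\operatorname{RR}(D)$ is the signed number of points with integral gradient. After subtracting the tangent plane, minima and maxima count $+1$ and saddles count $-1$. One would like a potential whose minima lie in a blocking set $P$ for $D$ and whose maxima lie in a blocking set $Q$ for $K-D$.

We use real heights on the vertices of a fine triangulation. Rounding down the outgoing slopes at a vertex gives an integral germ, and a form of Pick's formula assigns it an integer. These integers sum to $\operatorname{RR}(D)$. At a vertex of defect zero, the integer can be positive only in two ways, which correspond to a minimum and a maximum.

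Since $P$ blocks $D$, a compactness argument gives heights with no minima outside $P$. Likewise $Q$ gives heights with no maxima outside $Q$. These are the two barriers. Between them we take the greatest fixed point of a monotone update, which moves each height into the interval where neither alternative occurs.

That interval can shrink to a point. For generic parameters, maximality shows that this happens only along a flat region with no free edge. One additional mark in each punctured face excludes all such regions.

### Earlier work

Riemann–Roch for graphs is due to Baker and Norine [BN07], and for metric graphs to Gathmann–Kerber [GK08] and Mikhalkin–Zharkov [MZ08]. Cartwright introduced tropical complexes [Car20] and proved a Hodge index theorem and Noether's formula for surfaces [Car15]. His specialization inequality [Car21] bounds $h^0$ from below for divisors coming from suitable algebraic degenerations. Sumi proved the Riemann–Roch inequality for tropical abelian surfaces [Sum21] and smooth tropical toric surfaces [Sum20]. Tsutsui studied Riemann–Roch numbers through Morse-type local contributions [Tsu23], and our identity in Section 3 is in that spirit. We know of no earlier lower bound of this kind on general tropical surfaces, even to leading order.

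The method comes from Kalinin, Lupercio, Serrano, and Shkolnikov [KLSS26]. They construct an extremal tropical function by monotone relaxation and compute its curvature with Euler's and Pick's formulas. Each mark contributes one unit, and extremality excludes the other interior contributions. They use this count to solve the Monge–Ampère equation on a convex planar domain. We use it to bound the number of marks from below. The new steps are the count for nonconvex heights and the simultaneous relaxation of $D$ and $K-D$.

Several smaller ideas are also borrowed:

- The barriers play the role of Dhar's burning order [Dha90] in the theory of graphs.
- The subtraction of rays in Lemma 2.4 is the classical removal of fixed components, as in Laufer's algorithm [Lau72].
- The use of generic weights follows the rubber-band method of Linial, Lovász, and Wigderson [LLW88].
- Lemma B.2 is a case of nonlinear Perron–Frobenius theory [GG04].

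### Notation and conventions

A *tropical surface* is a finite connected simplicial complex $\Delta$ of pure dimension two, with integers $\alpha(v,e)$ satisfying
$$
\alpha(v,e)+\alpha(w,e)=\deg e\qquad(e=vw).
$$
For a vertex $v$, let $M_v$ be the symmetric matrix indexed by its neighbors, with diagonal entries $-\alpha(w,vw)$. Its $(w,w')$ entry off the diagonal is $1$ if $vww'$ is a face, and $0$ otherwise. Each $M_v$ is required to have exactly one positive eigenvalue. Throughout, the links of vertices are connected and $K$ is Cartier.

Each face is identified with the unit lattice triangle. A *PL function* is continuous and is affine, with integral gradient, on each cell of a finite polygonal subdivision with rational edge directions. A *real PL function* may have real gradients.

The divisor $\operatorname{div}f$ assigns a weight to each segment of the subdivision. Inside a face, the weight is the jump of the gradient measured in primitive normals, and is positive where $f$ is convex. On a segment of an edge $e=vw$, the weight is
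$$
\sum_{vwy\text{ a face}}f_y(y)\;-\;\alpha(v,e)f_e(v)-\alpha(w,e)f_e(w).\tag{1.3}
$$
Here $f_y$ is the affine extension of the piece adjacent to the segment in $vwy$, and $f_e$ is the common restriction of these extensions to $e$.

A *Cartier divisor* is a finite sum of weighted segments that is locally the divisor of a PL function, called a *local equation*. It is *effective* if its weights are nonnegative. Linearly equivalent divisors differ by the divisor of a global PL function. The intersection number is recalled in Section 2.

### Guide to the proof

Lemma 2.4 bounds each term in the identity of Theorem 3.1. Proposition 4.1 and Lemma B.2 supply the barriers. Lemmas 5.1–5.3 produce heights to which both the identity and the local bounds apply. Section 6 depends only on Section 2.

## 2. Germs, gauges, and defects

Near a point of $\Delta$, piecewise linear functions have an intersection form like that of an algebraic surface. This section proves the two local facts we need. A germ with a large Pick number, or its dual, lies above a germ with nonnegative weights. A germ and its dual cannot both do so.

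A *fan* at $x\in\Delta$ is a subdivision of the tangent cone into unimodular cones, each tangent to one face. We identify rays with their primitive generators. The *link* of the fan is the connected graph formed by its rays and two-dimensional cones.

A *germ* is a function linear on the cones of some fan. It is integral on the generators unless we call it real. A PL function $f$ has a germ $f_x$ at each point, given by its directional derivatives. For a fixed fan, let $B_\rho$ equal one on the ray $\rho$ and zero on the others. Define
$$
N\cdot N'=\sum_\rho N'(\rho)\operatorname{wt}_\rho(N),
$$
where $\operatorname{wt}_\rho$ is the weight along $\rho$. The sum is unchanged by refinement.

For $\rho\ne\tau$, the product $B_\rho\cdot B_\tau$ is one for adjacent rays and zero otherwise. Hence the product is symmetric, and
$$
N\le N',\quad N(\rho)=N'(\rho)\quad\Longrightarrow\quad \operatorname{wt}_\rho(N)\le\operatorname{wt}_\rho(N').\tag{2.1}
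$$
A germ is *nef* if all its weights are nonnegative, and *null* if they all vanish.

For divisors with local equations $\psi,\psi'$, the intersection number is $D\cdot D'=\sum_x\psi_x\cdot\psi'_x$. It is unchanged when a global real PL function is added to the equations of $D$. Indeed, that function has opposite outgoing slopes at the two ends of each segment of $D'$ in a common subdivision.

Let $k_x$ be the germ of a local equation of $K$. On a given fan put
$$
K_x=k_x-\sum_\rho B_\rho,\qquad \chi_x(N)=1+\tfrac12N\cdot(N-K_x).
$$
We call $\chi_x(N)$ the *Pick number*. For a convex germ on a plane fan, Pick's formula identifies it with the number of lattice points in the Newton polygon. The weight of $k_x$ along $\rho$ is the valence of $\rho$ in the link minus two. Therefore $K_x\cdot B_\rho=-2-B_\rho^2$, and
$$
\chi_x(K_x-N)=\chi_x(N),\qquad \chi_x(N-B_\rho)=\chi_x(N)-N\cdot B_\rho-1.\tag{2.2}
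$$

### Basic fans

By Appendix A, every fan arises from one of the following by repeatedly inserting the sum of two adjacent rays.

- The *vertex fan* of $\Delta$ at $v$. Its product has matrix $M_v$.
- A *book fan*, with two opposite rays $\pm t$ and rays $r_1,\dots,r_d$ adjacent to both, where $d\ge1$.
- The *triangular fan* in the plane. Its three rays satisfy $B_\rho\cdot B_\tau=1$ for all $\rho,\tau$.

On a book fan, $B_{r_i}$ and $B_t-B_{-t}$ are linear on each half-plane. It follows that $B_{r_i}^2=0$ and $B_t^2=-B_{-t}^2=:b$. Expanding the definition gives
$$
\chi_x\Big(pB_t+qB_{-t}+\sum n_iB_{r_i}\Big)=(p+q+1)\Big(1+\sum n_i+\tfrac b2(p-q)\Big).\tag{2.3}
$$

When a ray is inserted, its germ $E$ has square $-1$ and is orthogonal to the old germs, and $K_x$ becomes $K_x+E$. Thus, for an old germ $N$,
$$
\chi_x^{\rm new}(N+mE)=\chi_x^{\rm old}(N)-\tfrac12m(m-1).\tag{2.4}
$$

**Lemma 2.1 (Positive germs).** *Every fan has a germ $A$ with $A(\rho)>0$ and $A\cdot B_\rho>0$ for all its rays. Every nef germ $N$, on any fan at the same point, satisfies*
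$$
\sum_\rho(A\cdot B_\rho)N(\rho)=A\cdot N\ge0.\tag{2.5}
$$
*Moreover:*

*(i) A nef germ $N\le0$ is zero.*

*(ii) For each $C$, only finitely many nef germs satisfy $N(\rho)\le C$ on the rays of the given fan.*

*Proof.* Each basic fan has a germ of positive square, so every fan does. The matrix $(B_\rho\cdot B_\tau)$ has nonnegative off-diagonal entries and a connected graph. By Perron–Frobenius, its largest eigenvalue, which is positive, has a positive eigenvector. An integral multiple of a close rational approximation gives $A$.

By symmetry, $A\cdot N=\sum_\tau A(\tau)\operatorname{wt}_\tau(N)$, summed over a common refinement. This proves (2.5). Applying (2.5) on a fan where $N$ is linear proves (i).

Under the hypothesis of (ii), (2.5) bounds the values $N(\rho)$ from below and bounds $A\cdot N$ from above. Since $A$ is comparable to a norm, the rays carrying nonzero weight then lie in a finite set, and their weights are bounded. These data determine $N$. ∎

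### The local inequality

A gauge is a degree function separating the large germs from their duals.

**Definition 2.2 (Gauges and defects).** A *gauge* on a fan consists of an integer $a$ and a nonzero functional $\ell(N)=\sum_\rho\ell_\rho N(\rho)$ vanishing on null germs, whose coefficients are integers with
$$
0\le\ell_\rho<2a-\ell(K_x).
$$
Its *defect* is the supremum of $\max\{0,\chi_x(N)\}$ over the strip
$$
\ell(K_x)-a<\ell(N)<a.\tag{2.6}
$$
For a vertex $v$ of $\Delta$, let $\operatorname{def}(v)$ be the least defect of a gauge on any fan at $v$. Put $\operatorname{def}(\Delta)=\sum_v\operatorname{def}(v)$.

A gauge extends to every refinement by giving the new rays coefficient zero. By (2.4), its defect does not increase.

**Lemma 2.3 (Computing defects).**

*(i) Every vertex has finite defect.*

*(ii) At a point that is not a vertex of $\Delta$, every fan has a gauge with $a=0$ and defect zero.*

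*(iii) Consider a lattice with orthogonal basis $H,E_1,\dots,E_r$, where $H^2=1$ and $E_i^2=-1$. Suppose that the germs of a fan at $v$ map linearly to it, preserving products, with $K_v\mapsto-3H+\sum E_i$ and $H\cdot B_\rho\in\{0,1,2\}$. Then $\operatorname{def}(v)=0$.*

*Proof.* For (i), use the vertex fan, take $\ell(N)=A\cdot N$, and choose $a$ large. The hypothesis on $M_v$ gives $Y^2\le(A\cdot Y)^2/A^2$ for every real germ $Y$. Taking $Y=N-K_v/2$ bounds $\chi_v$ on the strip.

For (ii), it suffices to treat basic fans. On a book fan take $\ell(N)=N\cdot B_{r_1}=p+q$. The strip is $p+q=-1$, where (2.3) vanishes. On the triangular fan take $\ell(N)=N\cdot B_\rho$. Then $\ell(K_x)=-3$ and $\chi_x=(\ell+1)(\ell+2)/2$.

For (iii), take $\ell(N)=H\cdot N$ and $a=0$. The image of a null germ is isotropic and orthogonal to the image of $A$, hence is zero. A germ mapping to $dH-\sum m_iE_i$ has Pick number
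$$
\tfrac12(d+1)(d+2)-\tfrac12\sum m_i(m_i+1).
$$
This is nonpositive on the strip $d\in\{-1,-2\}$. ∎

*Example (matroids and focus–focus points).* The Bergman fan of a simple rank-three matroid has a ray for each element $i$ and each rank-two flat $F$. Its product is represented by $B_F=E_F$ and $B_i=H-\sum_{F\ni i}E_F$. These classes span the lattice, so the identities $K_v\cdot B_\rho=-2-B_\rho^2$ give the image of $K_v$ required in (iii).

At a focus–focus point, the product is that of a plane fan with one square $B_\rho^2$ decreased by one. After refinement, the plane fan refines the triangular fan and satisfies (iii). Subtracting a new class $E_i$ from $B_\rho$ gives (iii) for the singular point.

Fix a gauge of defect $\delta$ on a fan. A germ $N$ on this fan is *supported* if $N\ge L$ for some nef germ $L$ on the fan with $\ell(L)\ge a$. It is *supported with a corner* if $L$ can also be chosen non-null.

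**Lemma 2.4 (Local Riemann–Roch).** *If $\chi_x(N)>\delta$, then $N$ or $K_x-N$ is supported. If $\chi_x(N)>\delta+1$, one of them is supported with a corner.*

*Proof.* The germ lies outside the strip (2.6). Replacing it by $K_x-N$ if necessary, assume that $\ell(N)\ge a$. Visit the rays cyclically, and subtract $B_\rho$ whenever the current weight along $\rho$ is negative.

By (2.2), the Pick number never decreases, so the germ never enters the strip. One step cannot cross the strip, because $\ell_\rho<2a-\ell(K_x)$. Hence $\ell\ge a$ throughout.

Suppose that a ray is lowered infinitely often. Then so is each of its neighbors, since the weight along that neighbor would otherwise tend to $-\infty$. By connectedness every ray is lowered infinitely often, and $\ell\to-\infty$. This is impossible.

The process therefore ends at a nef germ $L\le N$ with $\ell(L)\ge a$ and $\chi_x(L)\ge\chi_x(N)$. A null germ has Pick number one, which proves the second assertion. ∎

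**Lemma 2.5 (Two supports require a cycle).** *Let $Z$ be a set of rays, and put $B_Z=\sum_{\rho\in Z}B_\rho$. If $N,N^*$ are supported and $N+N^*\le K_x+B_Z$, then $Z$ contains a cycle of the link.*

*Proof.* Adding the two supports gives a nef germ $L\le K_x+B_Z$ with $\ell(L)\ge2a>\ell(K_x)$. Suppose that $Z$ spans a nonempty forest. Choose $\rho\in Z$ with at most one neighbor in $Z$. Then $(K_x+B_Z)\cdot B_\rho\le-1$, so (2.1) and integrality give $L\le K_x+B_{Z\setminus\{\rho\}}$.

Repeating this step gives $L\le K_x$, which also holds if $Z$ is empty. Hence $\ell(L)\le\ell(K_x)$, a contradiction. ∎

## 3. Counting on a mesh

We now express $\operatorname{RR}(D)$ as a sum of Pick numbers. The identity requires no convexity, which will allow the same heights to serve for $D$ and $K-D$.

A *mesh of level $n$* is a triangulation refining $\Delta$ whose triangles are unimodular for the lattice $n^{-1}\mathbb Z^2$ of their face. Appendix A constructs meshes $T_j$ with two properties.

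**(M1)** Every segment with rational endpoints in a face is a union of edges of $T_j$ for all large $j$.

**(M2)** In each face $\sigma$, a simplex with all its vertices on $\partial\sigma$ lies in $\partial\sigma$. The vertices interior to $\sigma$ span a connected graph with no cut vertex.

By (M1), the diameters of the triangles tend to zero. Every rational point is eventually a vertex, and its fan eventually refines any given fan.

Let $T$ be a mesh of level $n$, fine enough that $D$ has a local equation $\psi^v$ near the closed star of each vertex $v$. *Heights* are real functions $\varphi$ on the vertices of $T$. Index the rays at $v$ by its neighbors $w$, and define the real *slope germ* by
$$
s_v(w)=n\big[(\varphi+\psi^v)(w)-(\varphi+\psi^v)(v)\big].
$$
Write $\lfloor s_v\rfloor$ for the germ obtained by rounding each coefficient down.

For adjacent $v,w$, the difference $\psi^v-\psi^w$ has zero divisor, and it is affine with integral gradient on every triangle containing $vw$. Hence
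$$
s_v\cdot B_w=s_w\cdot B_v.\tag{3.1}
$$
We call this number the weight of the edge. Modulo $\mathbb Z$, the numbers $s_v(w)$ are antisymmetric and sum to zero around each triangle. An edge is *tied* if $s_v(w)\in\mathbb Z$.

**Theorem 3.1 (The Euler–Pick identity).** *If no edge is tied, then*
$$
\sum_v\chi_v(\lfloor s_v\rfloor)=\operatorname{RR}(D).
$$

*Proof.* Put $\theta_v=s_v-\lfloor s_v\rfloor$. Its coefficients satisfy $0<\theta_{vw}<1$ and $\theta_{vw}+\theta_{wv}=1$. Expansion gives
$$
2\chi_v(\lfloor s_v\rfloor)=2+s_v\cdot(s_v-k_v)+\sum_w(1-2\theta_{vw})\,s_v\cdot B_w+\theta_v\cdot(\theta_v+K_v).\tag{3.2}
$$

*The intersection term.* Let $g^v$ interpolate $\varphi+\psi^v$ affinely on the triangles at $v$. The differences $g^v-\psi^v$ agree on overlaps of open stars, so they define a global real PL function. We may therefore compute intersections with $g^v$ in place of $\psi^v$. Only vertices of $T$ then contribute, and
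$$
\sum_vs_v\cdot(s_v-k_v)=D\cdot(D-K).
$$

*The mixed term.* By (3.1), the contributions from the two ends of each edge cancel.

*The fractional term.* At $v$ it equals
$$
-\sum_w\theta_{vw}(1-\theta_{vw})B_w^2-2\sum_w\theta_{vw}+2\sum_{\text{triangles }vwu}\theta_{vw}\theta_{vu}.
$$
A constant function has weight zero along $vw$. Writing it as a sum of vertex functions shows that $B_w^2$ at $v$ and $B_v^2$ at $w$ have sum $-\deg(vw)$. Thus the first sum contributes $\theta_{vw}(1-\theta_{vw})$ once for each triangle containing $vw$. The second contributes $-2$ for each edge.

Orient a triangle so that its three fractional parts $\xi,\eta,\zeta$ sum to one. Its total contribution is
$$
\xi(1-\xi)+\eta(1-\eta)+\zeta(1-\zeta)+2\big[\xi(1-\zeta)+\eta(1-\xi)+\zeta(1-\eta)\big]=3-(\xi+\eta+\zeta)^2=2.
$$
The constant and fractional terms of (3.2) therefore sum to $2\chi(\Delta)$, by Euler's formula. ∎

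## 4. The limiting curve

Heights that are supported at every vertex of a single mesh need not be convex. As the meshes acquire all rational directions, such heights do converge to a curve through the marks. A blocking set must therefore obstruct them on every sufficiently fine mesh, and this obstruction gives the barriers.

Fix a finite set $P$ of rational points. Take $j$ so large that $P$ consists of vertices of $T_j$ and each vertex of $\Delta$ carries a gauge attaining its defect. At the other vertices use Lemma 2.3(ii). Consider the condition
$$
(\mathrm A_v)\qquad \lfloor s_v\rfloor\text{ is supported, with a corner if }v\in P.
$$

**Proposition 4.1 (Supported heights give a curve).** *Suppose that, for infinitely many $j$, there are heights $\varphi_j$ on $T_j$ satisfying $(\mathrm A_v)$ at every vertex. Then $P$ does not block $D$.*

*Proof.* Fix a mesh $S$ such that $D$ has a local equation near each closed star. On a triangle $\sigma$ of $S$, write $f_j=\varphi_j+\psi$ for one of these equations. Changing $\psi$ adds an integral affine function on $\sigma$ and a null germ at each point, which does not affect the argument. At each vertex $x$ of $T_j$, the slope germ of $f_j$ lies above a nef germ $L_{x,j}$, which is non-null if $x\in P$.

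*Convexity on rational segments.* A nef germ is convex on the tangent cone of $\sigma$. In particular, $L(t)+L(-t)\ge0$ when both directions are tangent to $\sigma$. By (M1), $f_j$ is therefore convex along any fixed rational segment in $\sigma$, once $j$ is large. For rational $x,y\in\sigma$ and large $j$, it follows that
$$
f_j(y)\ge f_j(x)+L_{x,j}(y-x).\tag{4.1}
$$

*Bounds at the vertices.* Apply (4.1) to a vertex $v$ of $S$ and its neighbors, and use (2.5) on the fan of $S$. This gives
$$
\varphi_j(v)\le\sum_wp_{vw}\varphi_j(w)+C,
$$
with fixed positive weights of sum one. Normalize the maximum over the vertices of $S$ to be zero. Lemma B.1 bounds all these heights.

By (4.1) and Lemma 2.1(ii), the germs $L_{v,j}$ lie in a finite set. Using (4.1) from below and convexity from above, we obtain
$$
|f_j(y)-f_j(v)|\le C|y-v|\tag{4.2}
$$
for each corner $v$ of $\sigma$, each rational $y\in\sigma$, and large $j$. The constant does not depend on $y$.

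Pass to a diagonal subsequence on which $\varphi_j$ converges at every rational point, with limit $\varphi$. By Lemma 2.1(ii), we may also assume that $L_{x,j}$ is eventually a fixed germ $L_x$ for each rational $x$. The function $f=\varphi+\psi$ is convex on the rational points of $\sigma$ and satisfies the limits of (4.1) and (4.2).

*Bounds along the edges.* Let $x=v+r(w-v)$ be a rational point on an edge of $S$, with $0<r\le\frac12$. For each triangle $vwy$, apply (4.1) at the points $x\pm r(w-v)$ and $x+r(y-v)$. By (4.2), the values of $L_x$ in these directions are bounded above independently of $r$. The directions form the same book fan for every such $x$. Lemma 2.1(ii) therefore leaves finitely many germs $L_x$ along $\partial\sigma$.

*The limit is piecewise linear.* Along a rational chord of $\sigma$, the germs at its two ends bound the initial slope of $f$ from below and the final slope from above. Convexity makes $f$ Lipschitz, so it extends to a convex function on $\sigma$.

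At each interior rational point, (4.1) gives a supporting plane with integral gradient. The Lipschitz bound leaves finitely many such planes, and their maximum agrees with $f$ on a dense set. Hence $f$ equals this maximum, and $\varphi$ is a global PL function.

*The divisor.* The divisor $D+\operatorname{div}\varphi$ is effective inside each triangle, by convexity. On a segment contained in an edge of $S$, choose a rational point $x$ where $f$ is linear in the edge directions $\pm t$. Since $L_x\le f_x$ and $L_x(t)+L_x(-t)\ge0$, the two germs agree on $\pm t$. By (2.1), the segment has nonnegative weight.

Finally, suppose that the divisor misses $p\in P$. Then $f_p$ is null, so $L_p-f_p\le0$ is nef. Lemma 2.1(i) gives $L_p=f_p$, although $L_p$ is non-null. Thus the divisor contains $P$. ∎

**Corollary 4.2 (Finiteness).** *The number $h^0(D)$ is finite.*

*Proof.* If $D+\operatorname{div}\varphi$ is effective, then (4.1) holds for $f=\varphi+\psi$ with $L_x=f_x$. The preceding estimates place the gradients of $f$ on $\sigma$ in a finite set independent of $\varphi$. Inside $\sigma$, the divisor thus lies on a bounded number of lines. Sufficiently many interior rational points, with no three collinear, block $D$. ∎

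### Thresholds and barriers

Increasing $\varphi(v)$ decreases $\lfloor s_v\rfloor$. With the other heights fixed, there is therefore a threshold $F_v(\varphi)$ such that
$$
(\mathrm A_v)\iff\varphi(v)\le F_v(\varphi).
$$
The inequality is weak because the floor function is upper semicontinuous. The threshold is greater than $-\infty$, since a sufficiently large germ lies above a large multiple of $A$. By (2.5),
$$
F_v(\varphi)\le\sum_wp_{vw}\varphi(w)+C,\tag{4.3}
$$
with positive weights of sum one on the neighbors of $v$. The map $F$ preserves order and commutes with addition of constants. When $\varphi(v)=F_v(\varphi)$, some edge at $v$ is tied.

**Corollary 4.3 (A strict barrier).** *If $P$ blocks $D$, then for all large $j$ there are heights $\varphi^+$ on $T_j$ with $F(\varphi^+)<\varphi^+$ at every vertex.*

*Proof.* By (4.3) and Lemma B.2, there are heights with $F(\varphi)=\varphi+c$ for a constant $c$. If $c\ge0$, every $(\mathrm A_v)$ holds. Proposition 4.1 permits this for only finitely many $j$. ∎

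## 5. Relaxation between two barriers

We have one barrier for $D$ and another for $K-D$, but the Euler–Pick identity needs a single set of heights. We construct it as a greatest fixed point. The main task is to exclude tied edges.

Let $P$ block $D$, let $Q$ block $K-D$, and fix a large $j$. The slope germ of the heights $-\varphi$ for the divisor $K-D$ is $k_v-s_v$. The corresponding condition is
$$
(\mathrm A_v^*)\qquad \lfloor k_v-s_v\rfloor\text{ is supported, with a corner if }v\in Q.
$$
It holds exactly when $\varphi(v)\ge G_v(\varphi)$, for a second order-preserving threshold map $G$. If $Z_v$ is the set of neighbors tied to $v$, then
$$
\lfloor s_v\rfloor+\lfloor k_v-s_v\rfloor=K_v+B_{Z_v}.\tag{5.1}
$$
We always have $F_v\le G_v$. Otherwise both conditions would hold for an interval of values of $\varphi(v)$, including one with $Z_v=\varnothing$. This contradicts Lemma 2.5.

Corollary 4.3, applied to both divisors, gives heights with
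$$
F(\varphi^+)<\varphi^+,\qquad \varphi^-<G(\varphi^-),\qquad \varphi^-<\varphi^+.
$$
The last inequality is arranged by adding a constant. Choose also a number $\lambda_v\in(0,1)$ for each vertex.

Let $\mathbb F\subset\mathbb R$ be the field generated by the finitely many values $\psi^v(w)$, where $w$ is $v$ or a neighbor of $v$. All the preceding conditions are open. We may therefore assume that the numbers $\varphi^+(v),\varphi^-(v),\lambda_v$ are together algebraically independent over $\mathbb F$.

Define the relaxation map by
$$
R(\varphi)(v)=\min\Big\{\varphi^+(v),\ \max\big\{\varphi^-(v),\ (1-\lambda_v)F_v(\varphi)+\lambda_vG_v(\varphi)\big\}\Big\}.
$$
It is an order-preserving self-map of the box $\varphi^-\le\varphi\le\varphi^+$. By Tarski's theorem [Tar55], it has a greatest fixed point, which dominates every $\varphi'$ in the box with $\varphi'\le R(\varphi')$. From now on, $\varphi$ is this fixed point.

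Monotonicity gives $F(\varphi)<\varphi^+$ and $G(\varphi)>\varphi^-$. Every vertex is consequently of one of two kinds.

- It is *slack* if $F_v<\varphi(v)<G_v$. Both $(\mathrm A_v)$ and $(\mathrm A_v^*)$ fail.
- It is *tight* if $F_v=\varphi(v)=G_v$. Both conditions hold, and $\varphi^-(v)<\varphi(v)<\varphi^+(v)$.

A *cluster* is a connected component of the graph of tied edges. Single vertices are allowed.

**Lemma 5.1 (One slack vertex per cluster).** *Every cluster contains exactly one slack vertex.*

*Proof.* *At least one.* Suppose that every vertex of a cluster $W$ is tight, and put $\varphi'=\varphi+\varepsilon\mathbf 1_W$. No edge leaving $W$ is tied. For small $\varepsilon>0$, the germs $\lfloor s_v\rfloor$ with $v\in W$ are therefore unchanged, and $\varphi'$ remains in the box.

On $W$ we have $\varphi'\le F(\varphi')$, hence $\varphi'\le R(\varphi')$. Outside $W$, the last inequality follows from monotonicity. This contradicts the maximality of $\varphi$.

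*At most one.* Let $\mathbb F(\varphi)$ be the field generated over $\mathbb F$ by all the heights. Heights in the same cluster differ by elements of $\mathbb F$. Its transcendence degree over $\mathbb F$ is thus at most the number of clusters.

The thresholds $F_v,G_v$ belong to $\mathbb F(\varphi)$, since each is a value at which an edge becomes tied. At a slack vertex, either $\varphi(v)=\varphi^\pm(v)$ or
$$
\lambda_v=\frac{\varphi(v)-F_v}{G_v-F_v}.
$$
So each slack vertex contributes one of its own independent parameters to $\mathbb F(\varphi)$. There are therefore at most as many slack vertices as clusters. Together with the first part, this proves the lemma. ∎

**Lemma 5.2 (Tight vertices).** *At a tight vertex $v$, the set $Z_v$ contains a cycle of the link. If the link is itself a cycle, every edge at $v$ is tied and has weight zero.*

*Proof.* The first assertion follows from (5.1) and Lemma 2.5. If the link is a cycle, all edges at $v$ are therefore tied, and $k_v$ is null.

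Choose nef germs $L\le s_v$ and $L^*\le k_v-s_v$. Then $L+L^*-k_v$ is nef and nonpositive, so it vanishes by Lemma 2.1(i). Hence $s_v=L$ and $k_v-s_v=L^*$. Both are nef, so $s_v$ is null. ∎

Tightness thus spreads through faces and across edges. A free edge or a suitable mark stops it.

**Lemma 5.3 (Punctures exclude tight vertices).** *Suppose that $P\setminus Q$ meets the interior of every face of a puncturing set. Then, for large $j$, no vertex is tight.*

*Proof.* List the punctured faces first and the others in their order of deletion. Suppose that some face has a tight interior vertex, and let $\sigma$ be the first such face. Let $W$ be the cluster of that vertex, and $z$ the slack vertex of $W$.

By Lemma 5.2, all neighbors of a tight interior vertex belong to its cluster. By (M2), every interior vertex of $\sigma$ other than $z$ is therefore a tight vertex of $W$. All its edges are tied and have weight zero.

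*A punctured face.* Let $o\in P\setminus Q$ be interior to $\sigma$. For large $j$, its neighbors are also interior. Every edge at $o$ has an endpoint other than $z$, so $s_o$ is integral and null.

The germ $k_o-s_o$ is then null. It is supported because the gauge at $o$ has $a=0$. Thus $(\mathrm A_o^*)$ holds, so $o$ is tight and $(\mathrm A_o)$ holds too. This gives a non-null nef germ below the null germ $s_o$, contrary to Lemma 2.1(i).

*A face with a free edge.* Let $e$ be an edge of $\sigma$ whose other faces all precede $\sigma$. For large $j$, there is a vertex $v$ interior to $e$ that is neither equal nor adjacent to $z$. By (M2), it has a neighbor interior to $\sigma$. Hence $v$ belongs to $W$ and is tight.

The cycle in $Z_v$ passes through two faces containing $e$, and it contains an interior vertex of each. One of these faces precedes $\sigma$. Its interior vertex lies in $W\setminus\{z\}$ and is tight, contrary to the choice of $\sigma$.

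*The remaining vertices.* We have shown that all vertices interior to faces are slack. If $v$ lies on an edge of $\Delta$, possibly at an endpoint, every cycle of its link contains interior vertices of two different faces, by (M2). If $v$ were tight, its cluster would contain two slack vertices, contrary to Lemma 5.1. ∎

**Theorem 5.4 (One unit per mark).** *Let $P$ block $D$ and $Q$ block $K-D$. If $P\setminus Q$ meets the interior of every face of a puncturing set, then*
$$
\operatorname{RR}(D)\le|P\cup Q|+\operatorname{def}(\Delta).
$$

*Proof.* By Lemma 5.3, every vertex is slack. By Lemma 5.1, every cluster is a single vertex, so no edge is tied. Put $N_v=\lfloor s_v\rfloor$. Equation (5.1) gives $\lfloor k_v-s_v\rfloor=K_v-N_v$.

Let $\delta_v$ be the defect of the gauge at $v$. Outside $P\cup Q$, neither $N_v$ nor $K_v-N_v$ is supported, so Lemma 2.4 gives $\chi_v(N_v)\le\delta_v$. At a point of $P\cup Q$, neither is supported with a corner, so $\chi_v(N_v)\le\delta_v+1$. Sum these inequalities and apply Theorem 3.1. ∎

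**Theorem 5.5 (Closed surfaces).** *If $\Delta$ is a closed topological surface, then*
$$
h^0(D)+h^0(K-D)\ge\operatorname{RR}(D)-\operatorname{def}(\Delta).
$$

*Proof.* Here $K=0$. Use smallest blocking sets, with no added marks. If no vertex is tight, the preceding count applies.

Otherwise, let $z$ be the slack vertex of a cluster containing a tight vertex. Every link is a cycle, and the graph of the mesh remains connected when $z$ is deleted. By Lemma 5.2, all other vertices are tight, and every edge is tied with weight zero.

The interpolants $g^v$ from the proof of Theorem 3.1 then have integral gradients and zero divisor. The global PL function $\psi^v-g^v$ has divisor $D$. Thus $h^0(D)+h^0(-D)\ge2\ge\chi(\Delta)=\operatorname{RR}(D)$. ∎

## 6. A sphere with two flaps

A sphere alone satisfies the conjecture when its defect is zero. Attaching two triangles creates a class of square $-2$ together with a symmetry that reverses its sign. The conjecture would make one of the two signs effective, and the symmetry forbids this.

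*Proof of Theorem 1.2.* *The surface.* Take the boundary of the tetrahedron with vertices $z,w,x,y$, and add the faces $zwu$ and $zwu'$. The complex has six vertices, ten edges, and six faces, so $\chi(\Delta)=2$. Its links are connected, and $\operatorname{punc}(\Delta)=1$. Set
$$
\alpha(z,zw)=3,\qquad\alpha(w,zw)=1.
$$
On the other five edges of the tetrahedron, let both constants be $1$. On each of the four remaining edges, let the constant be $1$ at $u$ or $u'$, and $0$ at the other endpoint. On every edge the constants sum to the degree.

Write $\mathbf 1_v$ for the function that is affine on faces, equals one at $v$, and vanishes at the other vertices. Formula (1.3) gives $\operatorname{div}\mathbf 1_u=[zw]-[zu]-[wu]$. Hence
$$
K=\operatorname{div}(\mathbf 1_u+\mathbf 1_{u'}).
$$

*The local matrices.* In the lattice of Lemma 2.3(iii), put $C_i=H-E_{2i-1}-E_{2i}$ for $i=1,2,3$. The matrices at the vertices of the tetrahedron are the Gram matrices of the following classes.

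| Vertex | Neighbors | Classes |
|---|---|---|
| $x$ | $z,w,y$ | $C_1,\ C_2,\ C_3$ |
| $y$ | $z,w,x$ | $C_1,\ C_2,\ C_3$ |
| $z$ | $w,x,y,u,u'$ | $C_1,\ C_2,\ C_3,\ E_1,\ E_2$ |
| $w$ | $z,x,y,u,u'$ | $C_1-E_7-E_8,\ C_2,\ C_3,\ E_7,\ E_8$ |

Each span contains $C_1+C_2+C_3$, which has square $3$. Each matrix therefore has exactly one positive eigenvalue. In every row, $K_v$ is minus the sum of the first three classes, so Lemma 2.3(iii) gives defect zero.

At $u$ and $u'$ the matrix is $\begin{pmatrix}0&1\\1&0\end{pmatrix}$, which also has exactly one positive eigenvalue. Here $K_u=-2B_z-2B_w$ and $\chi_u(pB_z+qB_w)=(p+1)(q+1)$. The gauge $\ell=p$, $a=0$ has defect zero. Thus $\Delta$ is a tropical surface with $\operatorname{def}(\Delta)=0$.

*The divisor.* Put
$$
D=[zu']-[zu].
$$
It has local equations $\mathbf 1_u-\mathbf 1_{u'}$ on the open star of $z$, $-\mathbf 1_w$ on that of $u$, and $\mathbf 1_w$ on that of $u'$. It vanishes on the other three open stars. Hence it is Cartier.

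Its self-intersection is $(E_1-E_2)^2=-2$ at $z$ and zero elsewhere. Since $K$ is principal,
$$
\operatorname{RR}(D)=-1+2=1.
$$

*No effective representative.* A global PL function with effective divisor is constant. Indeed, its germ at a maximum vanishes by Lemma 2.1(i), so the set of maxima is open and closed.

Exchanging $u$ and $u'$ is an automorphism of $\Delta$ taking $D$ to $-D$. If either class had an effective representative, both would, say $C\sim D$ and $C'\sim-D$. Their sum would be effective and principal, hence zero. Then $C=0$, contradicting $D^2=-2$. Therefore $h^0(D)=0$ and $h^0(K-D)=h^0(-D)=0$. ∎

## Appendix A. Fans and meshes

### A1. Reduction to basic fans

We use three standard facts about two-dimensional fans [Ful93, §§2.5–2.6]:

- Every rational subdivision has a unimodular refinement.
- Every unimodular subdivision of a unimodular cone arises by repeatedly inserting the sum of adjacent rays.
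- Every complete unimodular plane fan refines the triangular fan or a Hirzebruch fan.

A Hirzebruch fan is a book fan with two half-planes. These facts treat the vertices of $\Delta$ and the interior points of faces.

At a point interior to an edge of direction $t$, choose in each face the ray $r_i$ adjacent to $t$. Both $(t,r_i)$ and $(r_i,-t)$ are lattice bases. The given fan therefore refines the resulting book fan.

### A2. Construction of the meshes

Enumerate the rational segments in the faces. Cut each face along the lines carrying those of the first $j$ segments that lie in it, and along its three medians. Choose $n$ so that all resulting vertices and all endpoints of these segments lie in $n^{-1}\mathbb Z^2$. Triangulate each polygon using all its lattice points. This gives a mesh $T_j'$. Split each triangle into four by its midlines to obtain $T_j$. Property (M1) follows.

The segments from the barycenter to the corners cut a face $\sigma$ into three triangles, each meeting $\partial\sigma$ in one side. This proves the first assertion of (M2), for both $T_j'$ and $T_j$.

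Let $g$ be affine on the triangles of $T_j'$ in $\sigma$, equal to zero at boundary vertices and one at interior vertices. Then $\{g>0\}$ is the open face, and it retracts onto $\{g\ge\frac12\}$. Since no vertex of $T_j'$ has value $\frac12$, the latter set is a connected surface with boundary. It is a subcomplex of $T_j$ whose vertices are exactly those interior to $\sigma$. The graph of a connected triangulated surface has no cut vertex, because its links are connected. This proves (M2).

## Appendix B. Monotone maps

Fix a finite connected graph, with positive weights $p_{vw}$ on its directed edges satisfying $\sum_wp_{vw}=1$.

**Lemma B.1 (Bounded oscillation).** *If $\varphi(v)\le\sum_wp_{vw}\varphi(w)+C$ for every $v$, then the oscillation of $\varphi$ is bounded in terms of $C$ and the weights.*

*Proof.* Normalize $\max\varphi=0$. If $\varphi(v)\ge-M$, every neighbor satisfies $\varphi(w)\ge-(M+C)/p_{vw}$. Start at a maximum and use connectedness. ∎

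**Lemma B.2 (An additive eigenvector).** *Let $F$ be an order-preserving map on real functions on the vertices, commuting with addition of constants and satisfying (4.3). Then $F(\varphi)=\varphi+c$ for some $\varphi$ and some constant $c$.*

*Proof.* The map is nonexpansive in the supremum norm. For $0<\varepsilon<\frac12$, the contraction principle gives $\varphi_\varepsilon=(1-\varepsilon)F(\varphi_\varepsilon)$, with $\varepsilon\|\varphi_\varepsilon\|_\infty\le\|F(0)\|_\infty$. Hence
$$
F(\varphi_\varepsilon)-\varphi_\varepsilon=\frac{\varepsilon\varphi_\varepsilon}{1-\varepsilon}
$$
is bounded. By (4.3) and Lemma B.1, the oscillations of $\varphi_\varepsilon$ are bounded. Along a subsequence with $\varepsilon\to0$, the functions $\varphi_\varepsilon-\max\varphi_\varepsilon$ converge, and the displayed right-hand side tends to a constant. Passing to the limit proves the lemma. ∎

## List of symbols

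| Symbol | Meaning | Reference |
|---|---|---|
| $h^0(D)$, $\operatorname{RR}(D)$ | Least size of a blocking set; Riemann–Roch number | §1 |
| $\operatorname{punc}(\Delta)$ | Least size of a puncturing set | §1 |
| $B_\rho$, $K_x$, $\chi_x$ | Ray germ, local canonical germ, Pick number | §2 |
| $(\ell,a)$, $\operatorname{def}(\Delta)$ | Gauge; total defect | Definition 2.2 |
| $\varphi$, $s_v$ | Heights and their slope germ | §3 |
| $F_v$, $G_v$ | Thresholds for $D$ and $K-D$ | §§4–5 |
| $\varphi^\pm$, $R$, $Z_v$ | Barriers, relaxation map, tied neighbors | §5 |
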